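\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\pn}[1]{|#1|_{\mathcal P}}
\newcommand{\ux}{\underline x}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A necessary and sufficient condition for the central limit theorem for mixing sequences of topical operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
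Let $x(n,x_0)=A_{n-1}\cdots A_0x_0$, where the $A_n$ are random topical operators on $\R^d$ forming a stationary sequence. Merlet proved a central limit theorem for $x(n,x_0)$ under the memory loss property and the mixing conditions of Billingsley and Ibragimov.

We remove the memory loss property, and we assume only the Doukhan--Massart--Rio condition, or a second moment together with $\sum_j\rho_{2^j}<\infty$. We show that the central limit theorem then holds if and only if the gap between the largest and the smallest coordinates of $x(n,0)$ is $o(\sqrt n)$ in probability. In that case the invariance principle holds and the normalized second moments converge. This covers every system whose coordinate differences are tight.
\end{abstract}

\section{Model}

Write $\one=(1,\ldots,1)'\in\R^d$. A map $A:\R^d\to\R^d$ is \emph{topical} if it preserves the coordinatewise order and commutes with the translations $x\mapsto x+a\one$, $a\in\R$. These maps form a semigroup $\mathit{Top}_d$, and they are nonexpanding for the sup norm $|\cdot|_\infty$. Basic examples are the max-plus operators $(Ax)_i=\max_j(A_{ij}+x_j)$ and the maps $x\mapsto\log(Me^x)$, where $M$ is a nonnegative matrix with no zero row.

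Given a stationary sequence $(A_n)$ in $\mathit{Top}_d$, which we may index by $\mathbb Z$, we study the stochastic recursive sequence
\begin{equation}
x(0,x_0)=x_0,\qquad x(n+1,x_0)=A_nx(n,x_0).
\end{equation}
In models of queuing networks and production systems, $x_i(n,x_0)$ is the time at which the $n$th event of type $i$ takes place; see \cite{BM}.

\begin{example}\label{ex}
Two machines wait for each other, and the first feeds a third one through an unlimited buffer. With stationary ergodic, nonnegative and integrable delays $a_{ij}(n)$ and $s(n)$, this gives the max-plus matrices
\[
A_n=\begin{pmatrix}a_{11}(n)&a_{12}(n)&-\infty\\ a_{21}(n)&a_{22}(n)&-\infty\\ s(n)&-\infty&s(n)\end{pmatrix}.
\]
If $\E s(0)$ is smaller than the cycle time of the first two machines, Loynes's backward construction shows that the differences between the coordinates of $x(n,0)$ are tight. Yet no product of the $A_n$ forgets its argument: raising $x_3$ raises the third coordinate without bound and leaves the other two unchanged.
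\end{example}

We ask when $x(n,x_0)$ satisfies the central limit theorem (CLT), by which we mean that, after centering and division by $\sqrt n$, it converges in law to a Gaussian multiple of $\one$.

For i.i.d.\ operators, CLTs were obtained by Resing et al.\ \cite{RVH}, under a uniform recurrence hypothesis, and by Merlet \cite{M05}, under the memory loss property of Mairesse \cite{Mai}. The closest result to ours is that of Merlet \cite{M07}, recalled as Theorem~\ref{thM} below. It allows mixing sequences, still under the memory loss property. For nonnegative matrices, Hennion \cite{Hen} treated mixing sequences such that, with positive probability, some product has only positive entries; see \cite{CDM} for refinements in the i.i.d.\ case. Mathieu and Sisto \cite{MS} proved a general CLT for functionals of i.i.d.\ sequences whose additivity defects are bounded in $\mathbb L^2$.

All these results assume some form of forgetting or of almost additivity. We show that neither has to be assumed. If the CLT holds, the differences between coordinates are $o(\sqrt n)$ in probability. We prove the converse, under the mixing conditions of Doukhan, Massart and Rio \cite{DMR} and of Ibragimov \cite{Ibr}, which are essentially optimal already for sums of real variables.

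Section~\ref{secPres} recalls the memory loss property and the laws of large numbers, and states the results. Section~\ref{secProofs} contains the proofs. There we first bound the tails of subadditive processes. Then we restrict the system to minimal faces of $[-\infty,\infty)^d$, on which it is almost additive without any assumption of forgetting. Comparing this restriction with the one obtained at $+\infty$ yields the convergence of the variance, from which the theorem follows.

\section{Presentation}\label{secPres}

\subsection{Memory loss property}

For $x\in\R^d$, let $\max x$ and $\min x$ be its extreme coordinates, and let $\pn{x}=\max x-\min x$. This is a norm on the projective space $\R^d/\R\one$, on which topical operators act.

\begin{defn}
An operator $A$ has \emph{rank} 1 if the class of $Ax$ in $\R^d/\R\one$ is the same for all $x$. It has a \emph{bounded projective image} if $\sup_x\pn{Ax}<\infty$. The sequence $(A_n)$ has the \emph{memory loss property} (MLP) if, for some $\ell$, the product $A_\ell\cdots A_1$ has rank~1 with positive probability.
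\end{defn}

Rank 1 implies a bounded projective image. For $d\ge2$, an invertible matrix with positive entries gives an operator with a bounded projective image, and no product of such operators has rank~1. In Example~\ref{ex}, no product has either property.

\subsection{Law of large numbers}

Let $(A_n)$ be stationary and ergodic, with $A_00$ integrable. Vincent \cite{Vin} deduced from the subadditive ergodic theorem that $\frac1n\max x(n,0)$ and $\frac1n\min x(n,0)$ converge a.s.\ and in $\mathbb L^1$, respectively to
\[
\overline\gamma=\inf_n\tfrac1n\E\max x(n,0)\quad\text{and}\quad\underline\gamma=\sup_n\tfrac1n\E\min x(n,0).
\]
When these constants agree, we denote them by $\gamma$. Baccelli and Mairesse \cite{BM} proved that they agree under the following hypothesis.
\begin{itemize}
\item[(BM)] For some $\ell$, the product $A_\ell\cdots A_1$ has a bounded projective image with positive probability.
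\end{itemize}

\subsection{Statements of the results}

\begin{defn}
Let $\F_k=\sigma(A_t,t\le k)$ and $\F^k=\sigma(A_t,t\ge k)$. We set
\[
\alpha_n=\sup|\P(E\cap E')-\P(E)\P(E')|,\quad \phi_n=\sup|\P(E'\mid E)-\P(E')|,\quad \rho_n=\sup|\mathrm{Corr}(f,g)|,
\]
where $E\in\F_0$, $E'\in\F^n$, $f\in\mathbb L^2(\F_0)$ and $g\in\mathbb L^2(\F^n)$.
\end{defn}

\begin{thm}[Merlet \cite{M07}]\label{thM}
Assume the MLP and one of the following:
\begin{itemize}
\item[A.] $A_00\in\mathbb L^2$ and $\sum\sqrt{\phi_n}<\infty$;
\item[B.] $A_00\in\mathbb L^{2+\delta}$ and $\sum\alpha_n^{\delta/(2+\delta)}<\infty$ for some $\delta>0$;
\item[C.] $A_00\in\mathbb L^\infty$ and $\sum\alpha_n<\infty$.
\end{itemize}
Then $(x(n,X^0)-n\gamma\one)/\sqrt n$ converges in law to $\mathcal N\one$, where $\mathcal N$ is centered Gaussian with variance $\sigma^2\ge0$. For integrable $X^0$, one has $n^{-1/2}\E|\max x(n,X^0)-n\gamma|\to\sigma\sqrt{2/\pi}$, and $\sigma=0$ exactly when $(x(n,X^0)-n\gamma\one)_n$ is tight.
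\end{thm}

For a real variable $f$, let $Q_f(u)=\inf\{y\ge0:\P(|f|>y)\le u\}$. Put $W_t=1+|A_t0|_\infty$ and $Q=Q_{W_0}$. We use the hypotheses
\[
(\alpha)\quad \sum_{n\ge1}\int_0^{\alpha_n}Q(u)^2\,du<\infty,\qquad\qquad(\rho)\quad\sum_{j\ge0}\rho_{2^j}<\infty .
\]
Each of them implies $\alpha_n\to0$, hence ergodicity. Since $\rho_n\le2\sqrt{\phi_n}$, hypothesis A implies $(\rho)$. By H\"older's inequality, B and C each imply $(\alpha)$.

\begin{thm}\label{main}
Let $(A_n)$ be a stationary sequence of topical operators with $A_00\in\mathbb L^2$, satisfying $(\alpha)$ or $(\rho)$. The following are equivalent.
\begin{enumerate}
\item $\pn{x(n,0)}/\sqrt n\to0$ in probability.
\item For some real numbers $a_n$ and some real variable $\mathcal N$, the sequence $(x(n,0)-a_n\one)/\sqrt n$ converges in law to $\mathcal N\one$.
\item We have $\overline\gamma=\underline\gamma$, and there is a $\sigma\ge0$ such that, for every $\R^d$-valued random variable $X^0$,
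\[
\Bigl(\frac{x(\lfloor nt\rfloor,X^0)-nt\gamma\one}{\sqrt n}\Bigr)_{0\le t\le1}\ \xrightarrow{\ \mathcal L\ }\ (\sigma\mathcal B_t\one)_{0\le t\le1}
\]
in $D([0,1],\R^d)$, where $\mathcal B$ is a standard Brownian motion.
\end{enumerate}
When these conditions hold, so do the following.
\begin{itemize}
\item[(a)] Let $p\in\{1,2\}$ and $X^0\in\mathbb L^p$. The variables $n^{-p/2}\max_{k\le n}|x(k,X^0)-k\gamma\one|_\infty^p$ are uniformly integrable. Hence, if $\psi$ is a coordinate, the maximum or the minimum,
\[
n^{-p/2}\,\E|\psi(x(n,X^0))-n\gamma|^p\longrightarrow\sigma^p\,\E|\mathcal B_1|^p .
\]
\item[(b)] $\sigma=0$ if and only if the distances from $n\gamma$ to the intervals $[\min x(n,X^0),\max x(n,X^0)]$ form a tight sequence.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Assume $A_00\in\mathbb L^2$, and $(\alpha)$ or $(\rho)$. If $(\pn{x(n,0)})_n$ is tight, and in particular if \textup{(BM)} holds, then all the assertions of Theorem~\ref{main} hold. Moreover, $\sigma=0$ if and only if $(x(n,X^0)-n\gamma\one)_n$ is tight.
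\end{cor}

The corollary contains Theorem~\ref{thM}. It applies to Example~\ref{ex} when the delays satisfy the moment and mixing hypotheses. It also applies to the logarithms of the row sums of products of nonnegative matrices, under Hennion's positivity hypothesis. Assertion (a) with $p=2$ expresses $\sigma^2$ as a limit of second moments, which the method of \cite{M07} did not give.

\begin{rem}[Sharpness]
For $d=1$, condition 1 is void and $x(n,0)$ is an arbitrary stationary sum. The counterexamples of \cite{DMR,Br97} for $(\alpha)$, and of \cite{Br87} for $(\rho)$, therefore show that these hypotheses cannot be essentially weakened. (For real sums, a slightly weaker condition than $(\alpha)$ gives a CLT with a different normalization \cite{MP}.) As examples, $(\alpha)$ holds if $\alpha_n$ decays geometrically and $\E(W_0^2\log W_0)<\infty$, and $(\rho)$ holds if $\rho_n=O((\log n)^{-1-\varepsilon})$ for some $\varepsilon>0$.
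\end{rem}

\begin{rem}
Condition 1 is weaker than tightness. Take $A_nx=(\max(x_1,x_2+\xi_n),x_2)$, where the $\xi_n\ge0$ are i.i.d., unbounded and square integrable. Then $x(n,0)=(\max_{k<n}\xi_k,0)$. Condition 1 holds and $\gamma=\sigma=0$, but $x(n,0)$ is not tight. This explains the form of (b).
\end{rem}

\section{Proofs}\label{secProofs}

The implications $3\Rightarrow2\Rightarrow1$ are clear. From now on we assume condition 1 and $A_00\in\mathbb L^2$, and we fix one of the hypotheses $(\alpha)$, $(\rho)$.

\subsection{Notation and covariance inequalities}

We work on $\Omega=\mathit{Top}_d^{\mathbb Z}$ with the shift $T$, so that $A_n=A_0\circ T^n$. The letter $C$ denotes constants whose value may change. For $s\le t$, put $A_{st}=A_{t-1}\cdots A_s$ and
\[
x_{st}=\max A_{st}0,\qquad \ux_{st}=\min A_{st}0,\qquad Z_{st}=x_{st}-\ux_{st},\qquad N_{st}=|A_{st}0|_\infty .
\]
Every topical $B$ satisfies $B0+(\min x)\one\le Bx\le B0+(\max x)\one$. Hence $x_{st}$, $-\ux_{st}$, $Z_{st}$ and $N_{st}$ are subadditive, and for $s\le t\le u$,
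\begin{equation}\label{basic}
|x_{su}-x_{tu}|\le N_{st},\qquad 0\le x_{st}+x_{tu}-x_{su}\le Z_{st},\qquad 0\le N_{st}-|x_{st}|\le Z_{st}.
\end{equation}

A family $G=(G_{st})_{s\le t}$ is \emph{stationary} if $G_{s+1,t+1}=G_{st}\circ T$; we then write $G_n$ for $G_{0n}$. We call $G$ a \emph{gauge} if it is stationary and subadditive, $G_{st}$ is a function of $A_s,\ldots,A_{t-1}$, and $0\le G_{st}\le2\sum_{s\le r<t}W_r$. The families $Z$, $N$, $N\wedge b$ (for a constant $b>0$) and $N^*_{st}=\max_{s\le s'\le t'\le t}N_{s't'}$ are gauges.

Rio's inequality \cite{Rio} states that, for $f\in\mathbb L^2(\F_k)$ and $g\in\mathbb L^2(\F^{k+n})$,
\begin{equation}\label{rio}
|\Cov(f,g)|\le4\int_0^{\alpha_n}Q_fQ_g\,du\le4\alpha_n\|f\|_\infty\|g\|_\infty .
\end{equation}
Suppose that $|f|$ is at most a sum of $a$ variables $W_t$ with $t\le k$, and that $|g|$ is at most a sum of $b$ variables $W_t$ with $t\ge k+n$. Splitting $f$ and $g$ in proportion to these terms gives
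\begin{equation}\label{rio2}
|\Cov(f,g)|\le4ab\,H_n,\qquad H_n=\int_0^{\alpha_n}Q^2\,du.
\end{equation}
Under $(\alpha)$ we have $\sum\alpha_n<\infty$, because $Q\ge1$, and so $\alpha_n\le C/n$.

\begin{lem}\label{lemvar}
\textup{(i)} If $F$ is a function of $A_0,\ldots,A_{\ell-1}$ and $|F|\le C\sum_{t<\ell}W_t$, then $\Var(\sum_{i<m}F\circ T^{i\ell})=O(m)$.

\textup{(ii)} There is a finite measure $\mu$ on $[0,\infty)$ such that, for all $m$ and $0<a\le b$,
\[
\Var\Bigl(\sum_{t<m}(W_t\wedge b-a)^+\Bigr)\le m\,\mu([a,b]).
\]
\end{lem}

\begin{proof}
Under $(\rho)$ we use Ibragimov's doubling argument \cite{Ibr}. Let $s_n$ be the standard deviation of the sum of $n$ consecutive terms of either sequence. Inserting a gap of length $q=\lceil n^{1/4}\rceil$ gives $s_{2n}\le\sqrt{2(1+\rho_q)}\,s_n+2qs_1$. By iteration and binary expansion, $s_m^2\le Cms_1^2$, where $C$ depends only on $(\rho_n)$. This proves (i). Under $(\alpha)$, (i) follows from \eqref{rio2}.

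For $\xi=(W_0\wedge b-a)^+$ and $0\le u\le1$, we have
\[
\int_0^uQ_\xi^2=\int_0^\infty2y\min(u,\P(\xi>y))\,dy\le\int_a^b2y\min(u,\P(W_0>y))\,dy .
\]
So (ii) holds with $\mu(dy)=Cy\,\P(W_0>y)\,dy$ under $(\rho)$. Under $(\alpha)$, by \eqref{rio}, it holds after adding $Cy\sum_n\min(\alpha_n,\P(W_0>y))\,dy$, whose mass is $C\sum_nH_n/2$.
\end{proof}

\subsection{Bound on the tails of a gauge}

For a gauge $G$, and for $L>0$ and $y\ge0$, set
\[
g_j(G)=\max\Bigl(1,\ \max_{i\le j}2^{-i}\E G_{2^i}^2\Bigr),\qquad \Phi_L(y)=\frac{y^3}{L+y}.
\]
The function $\Phi_L$ is increasing, lies between $\frac12\min(y^2,y^3/L)$ and $\min(y^2,y^3/L)$, and satisfies $\Phi_L(y+z)\le8\Phi_L(y)+8\Phi_L(z)$. Binary expansion gives $\|G_n\|_2\le4\sqrt{ng_j(G)}$ for $n\le2^j$.

\begin{lem}\label{lemtail}
There are a constant $C$ and a summable sequence $(\beta_l)$ such that, for every gauge $G$, every $L>0$ and all $i\le j$, with $g_j=g_j(G)$,
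\[
2^{-j}\E\Phi_L(G_{2^j})\le2^{-i}\E\Phi_L(G_{2^i})+g_j\Bigl(\frac{C\sqrt{2^jg_j}}L+\sum_{l=i}^j\beta_l\Bigr).
\]
\end{lem}

\begin{proof}
Let $h(y)=y^2/(L+y)$. This function is convex and increasing, $h(y)\le\min(y,y^2/L)$, and $h(cy)\le c^2h(y)$ for $c\ge1$. The function $\Phi_L''(y)=2-2L^3/(L+y)^3$ is concave and vanishes at $0$, so it is subadditive. Also $\Phi_L'\le3h$. Therefore
\[
\Phi_L(y+z)-\Phi_L(y)-\Phi_L(z)=\int_0^y\!\!\int_0^z\Phi_L''(a+b)\,db\,da\le3h(y)z+3yh(z).
\]
We apply this to $G_{-m,m}\le G_{-m,0}+G_{0m}$, with $m=2^j$. The lemma will follow by summation over the scales once we show that
\begin{equation}\label{cross}
\E[h(G_{-m,0})G_{0m}]\le mg_j\bigl(C\sqrt{mg_j}/L+\beta_j\bigr)
\end{equation}
for some summable $(\beta_j)$. The other cross term is handled symmetrically.

Under $(\rho)$, take $q=2^{\lfloor j/2\rfloor}$ and use $G_{0m}\le G_{0q}+G_{qm}$. The left side of \eqref{cross} is at most
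\[
\|G_m\|_2\|G_q\|_2+L^{-1}\E G_m^2\;\E G_{m-q}+\rho_q\|G_m\|_2\|G_{m-q}\|_2 .
\]
This gives \eqref{cross} with $\beta_j=C(2^{-j/4}+\rho_q)$.

Under $(\alpha)$, put $G_0^-=G_{-1,0}$ and $G_0^+=G_{01}$. For $1\le a\le j$, put $G_a^-=G_{-2^a,-2^{a-1}}$ and $G_a^+=G_{2^{a-1},2^a}$. Then $G_{0m}\le\sum_bG_b^+$. Convexity, with weights proportional to $2^{(a-j)/2}$, gives
\[
h(G_{-m,0})\le C\sum_a2^{(j-a)/2}h(G_a^-).
\]
By \eqref{rio2}, with $c=\max(a,b)$,
\[
\E[h(G_a^-)G_b^+]\le L^{-1}2^{a+b/2}g_j^{3/2}+16\cdot2^{a+b}H_{\lceil2^{c-1}\rceil}.
\]
Summing over $a,b\le j$ gives \eqref{cross} with $\beta_j=C\sum_{c\le j}2^{(c-j)/2}\,2^cH_{\lceil2^{c-1}\rceil}$. This is summable, because $(H_n)$ is nonincreasing and summable.
\end{proof}

\begin{lem}\label{lemUI}
For every gauge $G$, the variables $G_{2^j}^2/(2^jg_j(G))$, $j\ge0$, are uniformly integrable.
\end{lem}

\begin{proof}
Denote them by $\zeta_j^2$, with $\zeta_j\ge0$. Lemma~\ref{lemtail} with $L=K\sqrt{2^jg_j}$ gives, for $j\ge i$,
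\[
\tfrac12\E(\zeta_j^2;\zeta_j>K)\le\E\Phi_K(G_{2^i})+C/K+\sum_{l\ge i}\beta_l .
\]
Let $K\to\infty$, and then $i\to\infty$.
\end{proof}

\subsection{First bounds on $Z_n$ and $N_n$}

Condition 1 and Lemma~\ref{lemUI} give $2^{-j}\E Z_{2^j}^2=o(g_j(Z))$. If $g_j(Z)$ were unbounded, it would equal $2^{-j}\E Z_{2^j}^2$ infinitely often, which is impossible. So it is bounded, and binary expansion gives
\begin{equation}\label{Zsmall}
\|Z_n\|_2=o(\sqrt n).
\end{equation}
In particular $\overline\gamma=\underline\gamma$. Replacing $A_n$ by $A_n-\gamma\one$ preserves the hypotheses, so \emph{we assume from now on that $\gamma=0$}. Then
\begin{equation}\label{means}
-\E Z_n\le\E\ux_{0n}\le0\le\E x_{0n}\le\E Z_n .
\end{equation}

In the rest of the paper, $g_j$ stands for $g_j(N)$. Let $m=2^j$ and $q=\lceil m^{1/4}\rceil$. By \eqref{basic}, $\|x_{m,2m}-x_{m+q,2m}\|_2=O(q)$. The squares of $x_{0m}/\sqrt{mg_j}$ and $x_{m+q,2m}/\sqrt{mg_j}$ are thus uniformly integrable, by Lemma~\ref{lemUI}. Since $\alpha_q\to0$, truncation and \eqref{rio} give $\Cov(x_{0m},x_{m,2m})=o(mg_j)$. With \eqref{basic}, \eqref{Zsmall} and \eqref{means}, this yields $\E N_{2m}^2\le(2+o(1))mg_j$. Hence $g_{j+1}/g_j\to1$, so that
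\begin{equation}\label{apriori}
g_j=2^{o(j)},\qquad \|N_n\|_2\le Cn^{2/3}.
\end{equation}

\subsection{Restriction to minimal faces}

The bound \eqref{Zsmall} on the additivity defect of $x_{st}$ is not summable over dyadic scales after normalization, so it does not by itself give a limit for the variance. We construct a process close to $x_{st}$ whose defects are tight, with a polynomial tail.

\begin{defn}
A stationary family of real variables $U=(U_{st})$ is \emph{quasi-additive} if there is a $C$ such that, for all $m,n,q\ge1$ and $L>0$:
\begin{itemize}
\item[(Q1)] $\E|U_n|\le Cn$;
\item[(Q2)] $\P(|U_{0m}+U_{m,m+n}-U_{0,m+n}|>L)\le CL^{-1/4}$;
\item[(Q3)] $U_n$ is $\F_n$-measurable, and it equals an $\F^{-q}$-measurable variable outside an event of probability at most $C/q$.
\end{itemize}
\end{defn}

Quasi-additive families form a vector space.

\begin{prop}\label{propface}
There is a quasi-additive family $U$ with $U_n\le x_{0n}$ and $\E U_n\ge0$ for all $n$.
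\end{prop}

The idea is to keep as few coordinates as possible without lowering the growth rate. It is an analogue of the reduction of linear cocycles along invariant subspaces \cite{FK} (see also \cite{BaM}). Here the faces move with the environment, and we have to show that they inherit its mixing.

\begin{proof}
\emph{Step 1: faces.} Extend each topical $A$ to $[-\infty,\infty)^d$ by $Ay=\inf\{Ax:x\in\R^d,\ x\ge y\}$; such extensions are studied in \cite{BNS}. The extension is isotone and additively homogeneous. It is continuous along decreasing sequences: if $y^n\downarrow y$ and $x\in\R^d$ satisfies $x\ge y$, then $y^n\le x+\varepsilon\one$ eventually. In particular, extension is compatible with composition.

The \emph{support} of $y$ is the set of indices of its finite coordinates, and $\pn y$ now denotes the largest difference between two finite coordinates. For $J\subset\{1,\ldots,d\}$, let $e_J$ equal $0$ on $J$ and $-\infty$ elsewhere, and let $AJ$ be the support of $Ae_J$. If $y$ has support $J$, then $Ay$ has support $AJ$. The map $J\mapsto AJ$ preserves inclusion. Put $x^J_{st}=\max A_{st}e_J$. Then
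\begin{equation}\label{subJ}
x^J_{st}\le x_{st},\qquad x^J_{su}\le x^J_{st}+x^{A_{st}J}_{tu}.
\end{equation}

Say that $J$ is \emph{$k$-admissible up to time $n$} if $\#(A_{0t}J)\le k$ for $0\le t\le n$. Let $M^k_n$ be the maximum of $x^J_{0n}$ over these sets. Then $M^0_n=-\infty$ and $M^d_n=x_{0n}$. By \eqref{means}, there is a smallest $k\ge1$ such that $\E M^k_n\ge0$ for all $n$. We fix this $k$.

\smallskip
\emph{Step 2: an invariant measure.} Let $\hat\Omega$ be the set of pairs $(\omega,J)$, and let $\hat T(\omega,J)=(T\omega,A_0J)$. Choose measurably a set $J^n(\omega)$ that realizes $M^k_n$. Let $\hat\P_n$ be the average over $0\le t<n$ of the laws of $\hat T^t(\omega,J^n(\omega))$. Its first marginal is $\P$, so $\hat\P_n(d\omega,\{J\})=p^n(\omega,J)\P(d\omega)$ for some probability vector $p^n(\omega,\cdot)$. Let $p$ be a weak-$*$ limit point of $(p^n)$ in $\mathbb L^\infty$, and let $\hat\P$ be the corresponding measure. It is $\hat T$-invariant, has first marginal $\P$, and is carried by $\{\#J\le k\}$.

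Fix $q$. For each of the $q$ possible offsets, cut $[0,n]$ into blocks of length $q$ and two shorter end pieces, and apply \eqref{subJ}. Adding these inequalities and using $\E M^k_n\ge0$, we get
\[
\hat\E_n\max(x^J_{0q},-L)\ge-(2q^2\E W_0+qL)/n .
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\hat\E x^J_{0q}\ge0$.

On $\hat\Omega$, define $J_t=A_{0t}J$ and $Y_{st}=x^{J_s}_{st}$ for $0\le s\le t$. The family $Y$ is $\hat T$-stationary, subadditive and integrable. Almost surely $1\le\#J_t\le k$ for all $t$. Since $0\le\hat\E Y_{0n}\le\E x_{0n}=o(n)$, we have for every $n$
\begin{equation}\label{cesaro}
\lim_{M\to\infty}\frac1M\sum_{t<M}\hat\E(Y_{0,t+n}-Y_{0t})=0 .
\end{equation}

\smallskip
\emph{Step 3: use of minimality.} We claim that there are $\ell$, $K$, and a variable $F$ as in Lemma~\ref{lemvar}(i) with $\E F<0$, having the following property. If the support of $y$ is nonempty and $k$-admissible up to time $\ell$, then
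\begin{equation}\label{alt}
\pn{A_{0\ell}y}\le K\qquad\text{or}\qquad\max A_{0\ell}y\le\max y+F .
\end{equation}

By minimality of $k$, there is an $\ell$ with $\E M^{k-1}_\ell<0$. Choose $K_0$ and $\varepsilon>0$ such that $F_0=\max(M^{k-1}_\ell,-K_0)+\varepsilon$ has negative mean. Let $K(\omega)$ be the supremum of $\pn{A_{0\ell}y}$ over the vectors $y$ as above that satisfy $\max A_{0\ell}y>\max y+F_0$, with $\sup\emptyset=0$. It is measurable, since we may restrict to $y$ with rational finite coordinates.

Suppose that $K(\omega)=\infty$. Then there are such vectors $y^n$, with a common support $J$ and $\max y^n=0$, for which $\pn{A_{0\ell}y^n}\to\infty$. We may assume that they converge in $[-\infty,0]^d$ to a vector with support $I\subset J$. There are two cases.
\begin{itemize}
\item Suppose $A_{0\ell}I=A_{0\ell}J$. For some constant $c$, we have $A_{0\ell}e_I-c\one\le A_{0\ell}y^n\le A_{0\ell}e_J$. The two bounds have the same support, so $\pn{A_{0\ell}y^n}$ is bounded, a contradiction.
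\item Otherwise $A_{0t}I\subsetneq A_{0t}J$ for all $t\le\ell$, so $I$ is $(k-1)$-admissible up to time $\ell$. For every $L$, we have $y^n\le e_I\vee(-L\one)$ eventually. Hence $\limsup_n\max A_{0\ell}y^n\le x^I_{0\ell}\le F_0-\varepsilon$, again a contradiction.
\end{itemize}
Thus $K(\omega)<\infty$. Let $F=F_0$ on $\{K(\omega)\le K\}$ and $F=N_\ell$ elsewhere. Then \eqref{alt} holds, and $\E F<0$ when $K$ is large.

\smallskip
\emph{Step 4: bound on the defect.} Put
\[
D(s,t,u)=Y_{st}+Y_{tu}-Y_{su}\ge0,\qquad D_t^*=\sup_{u\ge t}D(0,t,u),\qquad w_t=W_t-(Y_{0,t+1}-Y_{0t})\ge0 .
\]
Since $Y_{tu}\le\sum_{t\le i<u}W_i$, we have $D(0,t,u)\le\sum_{t\le i<u}w_i$.

Call $\tau$ a \emph{reset} if $\pn{A_{0\tau}e_J}\le K$. In that case $A_{0\tau}e_J\ge e_{J_\tau}+(Y_{0\tau}-K)\one$, so that $Y_{0u}\ge Y_{0\tau}+Y_{\tau u}-K$ for $u\ge\tau$. It follows that $D(0,t,u)\le D(0,t,\tau)+K$ for $t\le\tau\le u$. Hence, if $[t,t+m\ell]$ contains a reset,
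\begin{equation}\label{reset}
D_t^*\le K+\sum_{t\le i<t+m\ell}w_i .
\end{equation}

If this interval contains no reset, \eqref{alt} shows that $\xi_t=Y_{0,t+m\ell}-Y_{0t}$ is at most $\sum_{i<m}F\circ T^{t+i\ell}$. Write $\E F=-2c$. By Lemma~\ref{lemvar}(i), this sum exceeds $-cm$ with probability at most $C/m$. On the other hand, $\xi_t\le N_{t,t+m\ell}$, so
\[
\hat\P(\xi_t\le-cm)\le\frac{\hat\E\xi_t^-}{cm}\le\frac{\E N_{m\ell}-\hat\E\xi_t}{cm}.
\]
By \eqref{cesaro}, the Ces\`aro means of $\hat\E\xi_t$ tend to $0$, and those of $\hat\E w_t$ tend to $\E W_0$. Using \eqref{apriori} and \eqref{reset}, we obtain
\[
\limsup_{M\to\infty}\frac1M\sum_{t<M}\hat\P(D_t^*>K+L)\le C\bigl(m^{-1/3}+m/L\bigr).
\]
For $L\ge1$, the choice $m=\lceil L^{3/4}\rceil$ gives the bound $CL^{-1/4}$.

The identity $D(t,t',u)+D(0,t,u)=D(0,t,t')+D(0,t',u)$ shows that $D(t,t',u)\le D_t^*+D_{t'}^*$. The law of $D(t,t+m,t+m+n)$ does not depend on $t$. Averaging over $t$, we conclude that, for all $m,n$ and $L>0$,
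\begin{equation}\label{defect}
\hat\P(D(0,m,m+n)>L)\le CL^{-1/4}.
\end{equation}

\smallskip
\emph{Step 5: return to $\Omega$.} Let $p_t=p(T^t\omega,\cdot)$. Invariance of $\hat\P$ means that $p_t=(A_{st})_*p_s$, where $(A_{st})_*$ is the push-forward by $J\mapsto A_{st}J$. Define
\[
U_{st}=\sum_{J:\,p_s(J)>0}p_s(J)\,x^J_{st}.
\]
Then $U_n\le x_{0n}$ and $\E U_n=\hat\E Y_{0n}\ge0$. These two facts imply (Q1).

The smallest positive weight of $p_t$ is stationary and nondecreasing in $t$. By ergodicity, it is a constant $p_*>0$. The defect in (Q2) is the $p_0$-average of $D(0,m,m+n)$. So it exceeds $L$ with probability at most $\hat\P(D(0,m,m+n)>L)/p_*$, and (Q2) follows from \eqref{defect}.

It remains to prove (Q3). Push-forward does not increase the $\ell^1$ norm $|\cdot|_1$, and $A_{0t}$ is $\F_{t-1}$-measurable. By stationarity and martingale convergence,
\[
\E|p_0-\E(p_0|\F_{-1})|_1=\E|p_t-\E(p_t|\F_{t-1})|_1\le\E|p_0-\E(p_0|\F_{t-1})|_1\xrightarrow[t\to\infty]{}0 .
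\]
So $p_0$ is $\F_{-1}$-measurable, and $U_n$ is $\F_n$-measurable.

Let $\nu(B)$ be the number of distinct sets $BJ$, as $J$ ranges over the subsets of $\{1,\ldots,d\}$. Note that $\nu(B'B)\le\min(\nu(B),\nu(B'))$. Let $\nu_0$ be the smallest value that some $\nu(A_{0n})$ takes with positive probability, say for $n=n_0$, and let $\Gamma_q=\{\nu(A_{0q})=\nu_0\}$. Up to a null set, $\Gamma_q$ holds as soon as one of the first $\lfloor q/n_0\rfloor$ blocks of length $n_0$ has $\nu=\nu_0$. Lemma~\ref{lemvar}(i) and Chebyshev's inequality give $\P(\Gamma_q^c)\le C/q$.

Almost surely on $\Gamma_q$, for all $t\ge q$, the map $A_{qt}$ is injective on the sets of the form $A_{0q}J$. Hence, on $\Gamma_q$, the $\ell^1$ norm of
\[
p_t-\E(p_t|\F^0)=(A_{0t})_*\bigl(p_0-\E(p_0|\F^0)\bigr)
\]
is the same for all $t\ge q$. Its expectation over $\Omega$ is $\E|p_0-\E(p_0|\F^{-t})|_1$, which tends to $0$. So $p_q=\E(p_q|\F^0)$ on $\Gamma_q$. Shifting by $-q$, we see that $p_0$, and hence $U_n$, agrees with an $\F^{-q}$-measurable variable outside an event of probability at most $C/q$.
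\end{proof}

\subsection{Characteristic functions of quasi-additive families}

Let $U$ be any quasi-additive family, and let $U'_n$ be an independent copy of $U_n$. Put
\[
\chi_n(\lambda)=\E e^{i\lambda U_n},\qquad\Psi_n(\lambda)=1-|\chi_n(\lambda)|^2=\E\bigl(1-\cos\lambda(U_n-U_n')\bigr).
\]
Let $r(\lambda)=4\rho_{\lceil\lambda^{-1/2}\rceil}$ under $(\rho)$, and $r(\lambda)=0$ under $(\alpha)$. This function is nondecreasing, and $\sum_jr(2^{-j/2})<\infty$.

\begin{lem}\label{lemdouble}
There is a $C$ such that, for all $n$ and $0<\lambda\le1$,
\begin{equation}\label{double}
|\Psi_{2n}(\lambda)-2\Psi_n(\lambda)+\Psi_n(\lambda)^2|\le r(\lambda)\Psi_n(\lambda)+C\lambda^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
Let $q=\lceil\lambda^{-1/2}\rceil$. Split $[0,2n+2q]$ in two ways: at $2n$, and at $n$ and $n+2q$. This expresses $U_{0,2n}-U_{0n}-U_{n+2q,2n+2q}$ as a signed sum of three defects and of two variables distributed as $U_{2q}$. Put $f=e^{i\lambda U_{0n}}$ and $g=e^{i\lambda U_{n+2q,2n+2q}}$. Then (Q1) and (Q2) give $|\chi_{2n}-\E fg|\le C\lambda^{1/4}$.

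By (Q3), $f$ is $\F_n$-measurable, and outside an event of probability at most $C/q$, the variable $g$ equals an $\F^{n+q}$-measurable variable $g'$ of modulus one. The variances of $f$ and $g'$ are at most $\Psi_n+C/q$. Separating real and imaginary parts, we bound $|\E fg'-\E f\,\E g'|$ by $16\alpha_q\le C/q$ under $(\alpha)$, and by $2\rho_q(\Psi_n+C/q)$ under $(\rho)$. Thus $|\chi_{2n}-\chi_n^2|\le\frac12r(\lambda)\Psi_n+C\lambda^{1/4}$. The left side of \eqref{double} equals $\bigl||\chi_{2n}|^2-|\chi_n|^4\bigr|$, which is at most $2|\chi_{2n}-\chi_n^2|$.
\end{proof}

The next statement is in the spirit of Bradley's results on the tightness of mixing sums \cite{Br94,Br00}.

\begin{prop}\label{propdich}
If $U$ is quasi-additive and $U_n/\sqrt n\to0$ in probability, then there is a $C$ such that $\P(|U_n|>L)\le CL^{-1/8}$ for all $n$ and $L>0$.
\end{prop}

\begin{proof}
Let $\delta(\lambda)=r(\lambda)+2C\lambda^{1/8}$, with $C$ as in \eqref{double}. Since $\delta$ is monotone and $\sum_j\delta(2^{-j})<\infty$, the product $\delta(\lambda)\log(1/\lambda)$ is bounded near $0$. Fix $\lambda_0>0$ with $\delta(\lambda_0)\le1/8$ and $\lambda_0^{1/8}\le1/16$.

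Call $(n,\lambda,u)$ a \emph{witness} if $\lambda\le\lambda_0$ and $\Psi_n(\lambda)\ge u>0$, and define its \emph{weight} to be $u/(n\lambda^2)$. Two moves turn a witness into another one.
\begin{itemize}
\item \emph{Halving} gives $(n,\lambda/2,u/4)$, because $1-\cos2y\le4(1-\cos y)$. It preserves the weight.
\item \emph{Doubling} is allowed if $\lambda^{1/8}/4\le u\le1/8$, and gives $(2n,\lambda,2u(1-\delta(\lambda)-u))$. This follows from \eqref{double}, since $y\mapsto(2-r(\lambda))y-y^2$ attains its minimum over $[u,1]$ at $u$. It multiplies $u$ by a factor in $[3/2,2]$, and the weight by $1-\delta(\lambda)-u\ge3/4$.
\end{itemize}

Suppose that $\Psi_n(\lambda)\ge\lambda^{1/8}$ for some $n$ and some $\lambda\le\lambda_0$, and put $\lambda_j=2^{-j}\lambda$. From a witness at $\lambda_j$ with $u\in[\lambda_j^{1/8},2\lambda_j^{1/8}]$, one halving and at most four doublings lead to a witness of the same kind at $\lambda_{j+1}$. The weight is multiplied by at least $(1-\delta(\lambda_j)-\lambda_j^{1/8})^4$, and the product of these factors is positive. So there are such witnesses at every $\lambda_j$, with weights bounded away from $0$.

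Starting from each of them, double until $u>1/8$. This takes $O(\log(1/\lambda_j))$ moves, during which $u$ grows geometrically. The sum of the quantities $\delta(\lambda_j)+u$ over these moves is therefore bounded, and the weights stay bounded away from $0$. We obtain integers $n_j$ such that $\Psi_{n_j}(\lambda_j)\ge1/8$ and $n_j\lambda_j^2$ is bounded. This is impossible, because the hypothesis then implies that $\lambda_jU_{n_j}\to0$ in probability.

Hence $\Psi_n(\lambda)\le\lambda^{1/8}$ for all $n$ and $\lambda\le\lambda_0$. Let $c_n$ be a median of $U_n$. The truncation inequality for characteristic functions and the symmetrization inequality give $\P(|U_n-c_n|>L)\le CL^{-1/8}$. With (Q2), this implies $|c_{2n}-2c_n|\le C$, so that $|c_n-2^{-j}c_{2^jn}|\le C$ for all $j$. Since $c_n=o(\sqrt n)$, the sequence $(c_n)$ is bounded.
\end{proof}

\subsection{Convergence of the variance}

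Let $U$ now be the family given by Proposition~\ref{propface}. The operators $x\mapsto-A_n(-x)$ satisfy the same hypotheses as the $A_n$. Applying the proposition to them and changing signs gives a quasi-additive family $\underline U$ with $\underline U_n\ge\ux_{0n}$ and $\E\underline U_n\le0$. By \eqref{means},
\begin{equation}\label{close}
\E|x_{0n}-U_n|\le\E Z_n,\qquad\E|\underline U_n-\ux_{0n}|\le\E Z_n .
\end{equation}
So Proposition~\ref{propdich} applies to $U-\underline U$. The variable $S_n=\max(U_n,\ux_{0n})$ satisfies $0\le S_n-U_n\le|U_n-\underline U_n|$, and therefore
\begin{equation}\label{S}
\ux_{0n}\le S_n\le x_{0n},\qquad\P(|S_n-U_n|>L)\le CL^{-1/8}.
\end{equation}
Thus $S_n$ is close to a quasi-additive family, and it is also dominated on both sides: $|S_n|\le N_n$.

In this subsection, $\Psi_n$ is defined from $S_n$ instead of $U_n$. By \eqref{S}, this changes it by at most $C\lambda^{1/8}$. So \eqref{double} remains true with $C\lambda^{1/8}$ in place of $C\lambda^{1/4}$.

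\begin{prop}\label{propvar}
The sequence $(g_j)$ is bounded, and $2^{-j}\E x_{0,2^j}^2$ has a finite limit $\sigma^2$.
\end{prop}

\begin{proof}
Let $f_\lambda(y)=(1-\cos\lambda y)/\lambda^2$, so that
\begin{equation}\label{taylor}
0\le y^2/2-f_\lambda(y)\le\Phi_{1/\lambda}(|y|).
\end{equation}
With $S'_n$ an independent copy of $S_n$, set
\[
v(j,\lambda)=\frac{\Psi_{2^j}(\lambda)}{2^j\lambda^2}=2^{-j}\E f_\lambda(S_{2^j}-S'_{2^j})\le g_j .
\]
We follow $v$ along a staircase in the $(j,\lambda)$ plane. Let $j_0=50$, $j_{k+1}=\lceil1.02j_k\rceil$ and $\lambda_k=2^{-0.52j_k}$. By \eqref{apriori}, for $j_k\le j\le j_{k+1}$ and $c=1/150$,
\begin{equation}\label{window}
\lambda_k\le2^{-j/2},\qquad\lambda_k\sqrt{2^jg_j}\le C2^{-cj},\qquad\frac{\lambda_k^{1/8}}{2^j\lambda_k^2}\le2^{-cj}.
\end{equation}

\emph{Changing $j$.} Divide the modified \eqref{double} by $2^{j+1}\lambda_k^2$, and use $\Psi_{2^j}(\lambda_k)\le2^j\lambda_k^2g_j$ and \eqref{window}. For $j_k\le j<j_{k+1}$, this gives
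\begin{equation}\label{hor}
|v(j+1,\lambda_k)-v(j,\lambda_k)|\le g_j\bigl(C2^{-cj}+r(2^{-j/2})\bigr).
\end{equation}

\emph{Changing $\lambda$.} Let $j=j_{k+1}$, $L=1/\lambda_k$ and $b=2^j$. By \eqref{taylor}, $|f_{\lambda_k}(y)-f_{\lambda_{k+1}}(y)|$ is at most $\Phi_L(|y|)$. It is also at most $2\lambda_{k+1}^{-2}\le b^2/2\le\Phi_L(b)$. Since $|S_n|\le N_n$, we get
\[
|v(j,\lambda_k)-v(j,\lambda_{k+1})|\le16\cdot2^{-j}\,\E\Phi_L(N_{2^j}\wedge b).
\]
We apply Lemma~\ref{lemtail} to the gauge $N\wedge b$, starting from $i=\lfloor j/20\rfloor$. With $m=2^i$, we have $N_m\wedge b\le m^2+\Sigma$, where $\Sigma=\sum_{t<m}(W_t\wedge b-m)^+$ has mean at most $\E W_0^2$. By Lemma~\ref{lemvar}(ii),
\[
m^{-1}\E\Phi_L(N_m\wedge b)\le8\bigl(m^5/L+(\E W_0^2)^2/m+\mu([m,b])\bigr).
\]
Since $L\ge2^{j/2}$, Lemma~\ref{lemtail} and \eqref{window} now give
\begin{equation}\label{vert}
|v(j,\lambda_k)-v(j,\lambda_{k+1})|\le Cg_j\Bigl(2^{-cj}+\mu([2^i,2^j])+\sum_{l=i}^j\beta_l\Bigr).
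\end{equation}
The $j_k$ grow geometrically, so the intervals $[\lfloor j_k/20\rfloor,j_k]$ have bounded overlap. The last factor in \eqref{vert} is therefore summable in $k$.

\emph{Passing to the limit.} Put $v_j=v(j,\lambda_k)$ for $j_k\le j<j_{k+1}$. By \eqref{hor} and \eqref{vert},
\begin{equation}\label{incr}
|v_{j+1}-v_j|\le\eta_jg_{j+1},\qquad\text{with }\sum_j\eta_j<\infty .
\end{equation}
By \eqref{taylor}, Lemma~\ref{lemUI} and the second bound in \eqref{window},
\[
0\le2^{-j}\Var S_{2^j}-v_j\le16\cdot2^{-j}\,\E\Phi_{1/\lambda_k}(N_{2^j})=o(g_j).
\]
Moreover $|\E S_n|\le\E Z_n$ and $0\le N_n-|S_n|\le Z_n$. By \eqref{Zsmall}, it follows that
\begin{equation}\label{vN}
v_j=2^{-j}\E N_{2^j}^2+o(g_j).
\end{equation}
Suppose that the nondecreasing sequence $(g_j)$ tends to infinity. Then \eqref{incr} gives $v_j=o(g_j)$, whereas $2^{-j}\E N_{2^j}^2=g_j$ infinitely often. This contradicts \eqref{vN}. So $(g_j)$ is bounded, and $(v_j)$ converges by \eqref{incr}. We conclude by \eqref{vN}, \eqref{basic} and \eqref{Zsmall}.
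\end{proof}

\subsection{Conclusion of the proof}

We first show that
\begin{equation}\label{UImax}
\bigl((N_n^*)^2/n\bigr)_{n\ge1}\ \text{is uniformly integrable}.
\end{equation}
Write $g_j^*=g_j(N^*)$. For $m=2^j$ and $k=2^l$, subadditivity gives
\[
N^*_{km}\le\sum_{i<k}N_{im,(i+1)m}+2\max_{i<k}N^*_{im,(i+1)m}.
\]
By Lemma~\ref{lemUI}, the second moment of this maximum is $mg_j^*\,o(k)$ as $k\to\infty$, uniformly in $j$. Fix $l$ so large that it is at most $kmg_j^*/16$. By Proposition~\ref{propvar},
\[
2^{-(j+l)/2}\|N^*_{2^{j+l}}\|_2\le C\sqrt k+\tfrac12\sqrt{g_j^*}\qquad\text{for all }j .
\]
So $(g_j^*)$ is bounded. Lemma~\ref{lemUI} and the monotonicity of $N_n^*$ in $n$ give \eqref{UImax}.

The invariance principle now follows by blocking, as for real sums \cite{Den}. Given an integer $K$ and $n\ge K$, let $m$ be the power of $2$ with $n/(2K)<m\le n/K$. Put $\xi_i=x_{im,(i+1)m}/\sqrt n$ for $0\le i<2K$. Each coordinate of $x(hm,0)$ lies between $\sum_{i<h}\ux_{im,(i+1)m}$ and $\sum_{i<h}x_{im,(i+1)m}$. Hence
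\begin{equation}\label{blocks}
\max_{s\le n}\Bigl|\frac{x(s,0)}{\sqrt n}-\sum_{i<\lfloor s/m\rfloor}\xi_i\one\Bigr|_\infty\le\frac1{\sqrt n}\sum_{i<2K}Z_{im,(i+1)m}+\frac1{\sqrt n}\max_{i<2K}N^*_{im,(i+1)m}.
\end{equation}

Let $n\to\infty$ with $K$ fixed. The first term on the right of \eqref{blocks} tends to $0$ in $\mathbb L^1$, and $K\,\E\xi_0\to0$, by \eqref{Zsmall} and \eqref{means}. By \eqref{basic}, deleting the first $q=\lceil m^{1/4}\rceil$ operators of each block changes the $\xi_i$ by $o(1)$ in $\mathbb L^2$. Since $\alpha_q\to0$, the characteristic function of $(\xi_i)_{i<2K}$ factorizes asymptotically. These vectors are tight. So they can be coupled with vectors $(\xi_i')_{i<2K}$ of independent copies of $\xi_0$ in such a way that $\sum_i|\xi_i-\xi_i'|\to0$ in probability.

By a diagonal argument, these convergences persist, and $m\to\infty$, if $K=K_n$ tends to infinity slowly enough. Then \eqref{UImax} shows that the last term of \eqref{blocks} tends to $0$ in probability, and that the array $(\xi_i')$ satisfies Lindeberg's condition. Proposition~\ref{propvar} gives $(n/m)\E\xi_0^2\to\sigma^2$. The invariance principle for triangular arrays of independent variables now yields assertion 3 for $X^0=0$.

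Finally, $|x(s,X^0)-x(s,0)|_\infty\le|X^0|_\infty$ for all $s$. This extends assertion 3 to every $X^0$ and, together with \eqref{UImax}, proves (a).

\subsection{Tightness}

We prove (b). By the last inequality, we may take $X^0=0$. If the distance from $0$ to $[\ux_{0n},x_{0n}]$ is tight, then condition 1 gives $x_{0n}/\sqrt n\to0$ in probability, so $\sigma=0$. Conversely, suppose that $\sigma=0$. By \eqref{close}, $U_n/\sqrt n\to0$ in probability, so $(U_n)$ is tight by Proposition~\ref{propdich}. By \eqref{S}, the sequence $(S_n)$ is tight, and $S_n\in[\ux_{0n},x_{0n}]$. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
If $(Z_n)$ is tight, then condition 1 holds. The intervals in (b) then have tight lengths, so (b) gives the stated criterion for $\sigma=0$.

Now assume (BM), and choose $K$ such that $\sup_x\pn{A_{0\ell}x}\le K$ with positive probability. By ergodicity, there is an a.s.\ finite $R\ge0$ such that $\sup_x\pn{A_{-R-\ell,-R}\,x}\le K$. Then $Z_{-n,0}\le K+Z_{-R,0}$ for all $n\ge R+\ell$. Since $Z_{-n,0}$ has the same law as $Z_n$, the sequence $(Z_n)$ is tight.
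\end{proof}

\end{document}
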